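# Common Critical Points for Elliptic Equations with Prescribed Cauchy Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $\nabla\cdot\sigma\nabla u=0$ with a smooth scalar conductivity in dimension $n\ge3$. We determine exactly which families of boundary conditions, finite or infinite, produce for every $\sigma$ solutions with no common critical point, or solutions whose gradients span $\mathbb R^n$. No finite family does either. On a ball, removing $n$ spherical harmonics from a basis already allows all the remaining solutions to share a critical point.

The result rests on a characterization of finite sets of Cauchy data. Under a non-flatness assumption, they come from a smooth scalar conductivity if and only if they come from a continuous resistor network on the boundary. The same construction glues two finite families of harmonic functions exactly, subject only to the maximum principle and unique continuation. For hybrid inverse problems, it follows that no fixed finite set of boundary conditions determines all smooth anisotropic conductivities from interior potentials and currents.

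## 1. Introduction

Let $X\subset\mathbb R^n$ be a bounded domain, that is, a bounded connected open set. A *conductivity* is a positive function $\sigma\in C^\infty(\overline X)$. We write $u_g^\sigma$ for the solution of
$$\nabla\cdot\sigma\nabla u=0\quad\text{in }X,\qquad u=g\quad\text{on }\partial X,$$
and $\Lambda_\sigma g=\sigma\partial_\nu u_g^\sigma$ for its boundary current. Given a family $G\subset H^{1/2}(\partial X)$, we ask how small the number
$$r(G,\sigma,x)=\dim\operatorname{span}\{\nabla u_g^\sigma(x):g\in G\}$$
can be when $\sigma$ is unknown. It vanishes precisely when $x$ is a common critical point.

In a simply connected planar domain, two suitable boundary conditions give $r=2$ for all $\sigma$ and $x$ [5]. For $n\ge3$, the Jacobian of $n$ solutions may change sign [9, 11]. Alberti, Bal and Di Cristo [2] proved that for every finite $G$ there is a conductivity for which each solution has a critical point; see also [6]. Their critical points lie at different places for different solutions, so their theorem leaves open whether the family as a whole can degenerate. At the other extreme, Runge approximation gives $r=n$ when $G$ contains all data supported in an open part of $\partial X$. Our main result settles all the cases in between.

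A smooth function is *flat* at a point if it vanishes there with all its derivatives. Let $d(G)\in\{0,1,\dots,\infty\}$ be the supremum of the dimensions of the linear spaces $\mathcal W\subset C^\infty(\partial X)$ such that

- every $\mu\in\mathcal W$ is orthogonal in $L^2(\partial X)$ to $G$ and to the constants;
- no nonzero $\mu\in\mathcal W$ is flat at any point.

**Theorem 1.** *Let $X\subset\mathbb R^n$, $n\ge3$, be a bounded smooth domain. For every $G\subset H^{1/2}(\partial X)$ and every $x_0\in X$,*
$$\min_\sigma r(G,\sigma,x_0)=\max\{n-d(G),0\}.$$

Thus $G$ excludes common critical points for all conductivities if and only if $d(G)<n$. It gives full rank for all conductivities if and only if $d(G)=0$. Every finite family has $d(G)=\infty$. If $X$ is a ball and $G$ is an orthonormal basis of spherical harmonics with $m$ nonconstant elements removed, then $d(G)=m$.

For finite families we can prescribe the solutions themselves on a subdomain. We collect $L$ functions into an $\mathbb R^L$-valued map, and call it *independent* if no nontrivial linear combination of its components is constant.

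**Theorem 2.** *Let $X\subset\mathbb R^n$, $n\ge3$, be a domain and $D\Subset X$ a subdomain with smooth connected boundary. Let $\sigma^e$ and $\sigma^i$ be positive real-analytic functions, defined in $X$ and in a connected neighbourhood of $\overline D$ respectively. Let $U^e$ and $U^i$ be independent $\mathbb R^L$-valued solutions of the corresponding equations, with*
$$U^i(\overline D)\subset\operatorname{conv}U^e(X).\tag{1}$$
*Then there exist $\kappa>0$, a positive $\sigma\in C^\infty(X)$ and a solution of $\nabla\cdot\sigma\nabla U=0$ in $X$ such that*
$$(\sigma,U)=(\kappa\sigma^i,U^i)\ \text{ in }D,\qquad(\sigma,U)=(\sigma^e,U^e)\ \text{ outside a compact subset of }X.$$

Condition (1) is necessary by the maximum principle. Given that $U^e$ is independent, the independence of $U^i$ is necessary by unique continuation.

Both theorems come from a construction that also describes the possible outcomes of finitely many boundary measurements. For a symmetric kernel $k$ on a closed hypersurface $\Sigma$, set
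$$\mathcal L_kg(x)=\int_\Sigma k(x,y)\big(g(x)-g(y)\big)\,ds(y).$$
This is the current drawn by a network in which $x$ and $y$ are joined by the conductance $k(x,y)$. Let $g,j\in C^\infty(\Sigma;\mathbb R^L)$. We call the pair $(g,j)$

- *passive* if $j=\mathcal L_kg$ for a smooth, symmetric, strictly positive kernel $k$;
- *nowhere flat* if there are no $x\in\Sigma$ and $c\in\mathbb R^L\setminus\{0\}$ such that $c\cdot(g-g(x))$ and $c\cdot j$ are both flat at $x$.

**Theorem 3.** *Let $X\subset\mathbb R^n$, $n\ge3$, be a bounded smooth domain and $(g,j)$ a nowhere flat pair on $\partial X$. There is a conductivity with $\Lambda_\sigma g_l=j_l$ for $l=1,\dots,L$ if and only if $(g,j)$ is passive.*

Non-flatness holds for every $j$ if, for instance, $\partial X$ is connected and analytic and $g$ is analytic and independent. In the plane, boundary currents obey further sign constraints [15].

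The construction has two parts. In the interior, we approximate the network $k$ by a scalar conductivity made of disjoint wires, which is where $n\ge3$ is needed. This part follows earlier ideas. Camar-Eddine and Seppecher [10] showed that nonlocal Dirichlet forms are limits of three-dimensional conductivities, and the wires are related to the rings of [9] and the handles of [2].

Approximation cannot give Theorems 1–3, since each of them imposes infinitely many exact equations. The second part, which is the main new step, removes the error in a collar of the boundary. We show that a single scalar coefficient can adjust the Cauchy data of any finite number of solutions at once. The linearized problem loses derivatives. However, our corrections are flat on the boundary, so the quadratic terms gain more derivatives than are lost, and a contraction argument applies.

Differentiating an underdetermined system until it becomes solvable is an idea of Gromov [14, §2.3.8], and treating a finite-dimensional cokernel separately is familiar from Corvino's gluing [12]. Scalar coefficients carrying two prescribed sets of Cauchy data also occur in recent work on non-uniqueness in the Calderón problem [17]. We know of no earlier exact result for smooth scalar conductivities and an arbitrary number of solutions.

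In hybrid inverse problems one recovers $\sigma$ from interior data, such as the potentials $u_g$, the currents $\sigma\nabla u_g$ or the power densities $\sigma\nabla u_g\cdot\nabla u_{g'}$. The standard reconstructions require $r\ge1$ or $r=n$; see [3, 7]. For a given $\sigma$, generic or random finite families satisfy these constraints [1, 4]. Theorem 1 identifies the families that satisfy them for every $\sigma$. Theorem 2 shows that a fixed finite family can lose every given Hölder stability exponent, and even uniqueness in the anisotropic class (Remark 2). Our conductivities depend on the family, and we obtain no bound on their contrast.

Section 2 contains the proofs of the three theorems. The two auxiliary constructions follow: the Cauchy problem in a collar in Section 3, and the approximation of networks in Section 4.

## 2. Existence of Common Critical Points

We first prescribe Cauchy data, then solutions on a subdomain, and finally treat arbitrary families. The proofs use the results of Sections 3 and 4.

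Let $\Omega$ be a bounded smooth domain with outer normal $\nu$, and let $\Sigma$ be a union of components of $\partial\Omega$. Let $\rho$ be the signed distance to $\Sigma$, positive in $\Omega$. For small $\ell>0$, set
$$C_\ell=\{0<\rho<\ell\},\qquad\Sigma_\ell=\{\rho=\ell\}.$$
The Cauchy data of $(\sigma,U)$ on $\Sigma$ are $(U,\sigma\partial_\nu U)$.

**Definition 1.** A smooth $\mathbb R^L$-valued map $U$ is *nondegenerate on $\Sigma$* if, for every $x\in\Sigma$ and every unit vector $\xi\in T_x\Sigma$, the vectors
$$\nabla^mU(x)[\zeta,\dots,\zeta],\qquad m\ge1,\quad\zeta=\nu(x)+i\xi,$$
span $\mathbb C^L$. A smooth pair $(\sigma,U)$ with $\sigma>0$ is *admissible on $\Sigma$* if $U$ is nondegenerate on $\Sigma$ and $\nabla\cdot\sigma\nabla U$ is flat at every point of $\Sigma$.

The sign of $\nu$ is irrelevant here. By compactness, finitely many orders $m\le K$ suffice, and nondegeneracy is an open condition on the $K$-jet of $U$ along $\Sigma$.

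A pair $(g,j)$ on $\Sigma$ is *balanced* if
$$\int_\Sigma j_l=0,\qquad\int_\Sigma(j_lg_m-j_mg_l)=0\qquad\text{for all }l,m.$$
The pair $(g,\mathcal L_kg)$ is balanced for every symmetric $k$. By Green's formula, so are the Cauchy data of a solution on the whole boundary of a domain. Green's formula also shows that a solution between two parallel hypersurfaces has balanced data on one if and only if it has balanced data on the other.

### 2.1 Prescribed Cauchy Data

We begin with a lemma that corrects kernels. For independent $g$, let $g_1^\sharp,\dots,g_L^\sharp$ be the elements of $\operatorname{span}\{1,g_1,\dots,g_L\}$ with $\int g_l^\sharp=0$ and $\int g_l^\sharp g_m=\delta_{lm}$.

**Lemma 1.** *Let $g,b\in C^\infty(\Sigma;\mathbb R^L)$, with $g$ independent. There is a smooth symmetric kernel $k[g,b]$, linear in $b$ and continuous in $(g,b)$ in each $C^m$ norm, such that*
$$\mathcal L_{k[g,b]}g=b+c+Ag^\sharp,$$
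*where $c\in\mathbb R^L$ and $A$ is an antisymmetric matrix. If $(g,b)$ is balanced, then $c=0$ and $A=0$.*

*Proof.* Let $b'$ be $b$ minus its mean, and let $B_{lm}=\int b'_lg_m$. Define
$$k[g,b](x,y)=\tfrac12\sum_{l,m}(B_{lm}+B_{ml})g_l^\sharp(x)g_m^\sharp(y)-\sum_l\big(b'_l(x)g_l^\sharp(y)+g_l^\sharp(x)b'_l(y)\big).$$
Its integral in $y$ vanishes, so $\mathcal L_{k[g,b]}g_m=b'_m+\frac12\sum_l(B_{lm}-B_{ml})g_l^\sharp$. ∎

It follows that *passivity is stable among balanced pairs*. Indeed, let $j=\mathcal L_kg$ with $k>0$ and $g$ independent. If $(g',j')$ is smooth, balanced and uniformly close to $(g,j)$, then the kernel $k+k[g',j'-\mathcal L_kg']$ is positive and represents $(g',j')$. The same holds on a nearby parallel hypersurface, after transporting $k$ along the normals.

The three theorems will be deduced from the next statement.

**Proposition 1.** *Let $n\ge3$, and let $(\sigma_*,U_*)$ be admissible on $\Sigma=\partial\Omega$ with passive Cauchy data. Then there are a conductivity $\sigma$ on $\overline\Omega$ and a solution $U\in C^\infty(\overline\Omega;\mathbb R^L)$ of $\nabla\cdot\sigma\nabla U=0$ such that $\sigma-\sigma_*$ and $U-U_*$ are flat on $\Sigma$.*

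*Proof.* Let $(g,j)$ be the Cauchy data. If $c\cdot g$ were constant for some $c\ne0$, passivity would give $c\cdot j=0$. Then $\nabla(c\cdot U_*)$ would be flat on $\Sigma$, contradicting nondegeneracy. So $g$ is independent.

*Step 1: An exact solution in a collar.* Let $\theta$ be a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By flatness,
$$E=-\theta(\rho/\tau)\,\sigma_*^{-1}\nabla\cdot\sigma_*\nabla U_*$$
tends to zero in every $C^m$ norm as $\tau\to0$. For small $\tau$, Proposition 2 gives a smooth pair $(\sigma_1,U_1)$ that solves the equation in $C_\tau$ and differs from $(\sigma_*,U_*)$ by terms flat on $\Sigma$.

Take $\ell<\tau/2$ small and let $Y=\Omega\setminus\overline{C_\ell}$, a smooth domain with boundary $\Sigma_\ell$. The data $(F_0,J_0)=(U_1,-\sigma_1\partial_\rho U_1)$ on $\Sigma_\ell$ are balanced and converge to $(g,j)$ as $\ell\to0$. Fix $\ell$ so that $F_0$ is independent and $J_0=\mathcal L_{k_0}F_0$ for a smooth symmetric $k_0>0$.

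*Step 2: A family of exact solutions in the collar.* Let $P=\sigma_1^{-1}\nabla\cdot\sigma_1\nabla$. For $f\in H^{1/2}(\Sigma_\ell;\mathbb R^L)$, let $w_f$ solve
$$Pw_f=0\ \text{ in }C_\ell,\qquad w_f=0\ \text{ on }\Sigma,\qquad w_f=f\ \text{ on }\Sigma_\ell.$$
Set $\Lambda_0f=\sigma_1\partial_\rho w_f|_{\Sigma_\ell}$. The operator $\Lambda_0$ is symmetric and coercive on $H^{1/2}(\Sigma_\ell)$.

Choose a smooth $\phi(\rho)$ equal to $0$ for $\rho\le\ell/2$ and to $1$ for $\rho\ge3\ell/4$. The function $E_f=-P(\phi w_f)$ is supported in $\{\ell/2\le\rho\le3\ell/4\}$. Since the Poisson kernel is smooth away from the boundary,
$$\|E_f\|_{C^m}\le C_m\|f\|_{L^2}.$$
Let $\delta>0$ be small and $\|f\|_{L^2}\le\delta$. Proposition 2, applied to $(\sigma_1,U_1)$ and $E_f$, gives functions $h_f$ and $V_f$. Then
$$\sigma_f=\sigma_1e^{h_f},\qquad U_f=U_1+V_f+\phi w_f$$
solve the equation in $C_\ell$ and differ from $(\sigma_*,U_*)$ by terms flat on $\Sigma$. Near $\Sigma_\ell$ we have $\sigma_f=\sigma_1$. The Cauchy data on $\partial Y$, with the outer normal of $Y$, are
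$$(F_f+f,\ J_f-\Lambda_0f),\qquad F_f=U_1+V_f,\quad J_f=-\sigma_1\partial_\rho(U_1+V_f).\tag{2}$$
They are balanced. The functions $F_f$ and $J_f$ are smooth, and depend on $f\in L^2$ in a Lipschitz way in the $C^1$ norm.

Put $k_f=k_0+k[F_f,J_f-\mathcal L_{k_0}F_f]$. For small $\delta$, these kernels are bounded in $C^1$ and satisfy $k_f\ge k_0/2$. By Lemma 1,
$$\mathcal L_{k_f}F_f=J_f+c_f+A_fF_f^\sharp,\tag{3}$$
with $A_f$ antisymmetric. We also take $\delta$ so small that the matrix $N_f=\big(\int(F_f^\sharp)_lf_m\big)_{l,m}$ has operator norm less than $1$.

*Step 3: Matching with the interior.* Let $\gamma_0$ be a conductivity on $\overline Y$ equal to $\sigma_1$ near $\partial Y$. Proposition 3, applied to each component, gives conductivities $\gamma_k$ on $\overline Y$ such that the solution $f'$ of
$$\Lambda_0f'+\Lambda_{\gamma_{k_f}}(F_f+f')=\mathcal L_{k_f}F_f$$
satisfies $\|f'\|_{L^2}\le\delta$ and $\|f'\|_{H^{1/2}}\le C$, uniformly in $f$.

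These two inequalities define a compact convex subset of $L^2$, and $f\mapsto f'$ maps it continuously into itself. Schauder's theorem gives a fixed point $f$. Writing $\gamma=\gamma_{k_f}$ and using (3), we obtain
$$\Lambda_\gamma(F_f+f)=(J_f-\Lambda_0f)+c_f+A_fF_f^\sharp.\tag{4}$$

*Step 4: The defect vanishes.* Both (2) and $(F_f+f,\Lambda_\gamma(F_f+f))$ are balanced. By (4), so is $(F_f+f,\,c_f+A_fF_f^\sharp)$. The first balance condition gives $c_f=0$. The second says that $A_f(I+N_f)$ is symmetric, that is,
$$2A_f=-A_fN_f-N_f^TA_f.$$
Since $\|N_f\|<1$, we get $A_f=0$.

Thus $U_f$ and the $\gamma$-solution in $Y$ with boundary value $F_f+f$ have the same Cauchy data on $\Sigma_\ell$. Together they form a weak solution $U$ in $\Omega$ for the conductivity equal to $\sigma_f$ in $C_\ell$ and to $\gamma$ in $Y$. This conductivity is smooth because $\gamma-\gamma_0$ is flat on $\partial Y$. Hence $U$ is smooth. ∎

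*Proof of Theorem 3.* Suppose that $(g,j)$ is passive. Lemma 3 provides an admissible pair with these Cauchy data, and Proposition 1 applies.

Conversely, let $j=\Lambda_\sigma g$. Then $g$ is independent, because the pair is nowhere flat. The positivity of the Poisson kernel and the barrier in Hopf's lemma give a constant $c>0$ such that
$$-\Lambda_\sigma\varphi(x)\ge c\int_{\partial X}\big(\varphi(y)-\varphi(x)\big)\,ds(y)$$
whenever a smooth function $\varphi$ attains its minimum at $x$.

Regard $c$ as a constant kernel and let $\Lambda'=\Lambda_\sigma-\mathcal L_c$. Then $\Lambda'\varphi\le0$ at minimum points of $\varphi$, and $\Lambda'1=0$. So $e^{-t\Lambda'}$ preserves positivity and constants. Moreover, $\Lambda'$ is a self-adjoint pseudodifferential operator of order one with positive principal symbol. Hence $e^{-t\Lambda'}$ has a smooth symmetric kernel $p_t\ge0$, and
$$\mathcal L_{c+p_t/t}\,g=\mathcal L_cg+t^{-1}(I-e^{-t\Lambda'})g\longrightarrow j$$
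uniformly as $t\to0$. The difference $b_t=j-\mathcal L_{c+p_t/t}\,g$ forms a balanced pair with $g$. For small $t$, the kernel $c+p_t/t+k[g,b_t]$ is positive and represents $(g,j)$. ∎

### 2.2 Prescribed Solutions in a Subdomain

The next lemma says that a passive part of the boundary, once its currents are large enough, can drive any balanced data allowed by the maximum principle.

**Lemma 2.** *Let $\partial\Omega$ be the disjoint union of closed hypersurfaces $\Gamma$ and $\Sigma$, and let $(g,j)$ be smooth on $\partial\Omega$. Assume that it is passive on $\Gamma$, balanced on $\Sigma$, and that $g(\Sigma)$ lies in the interior of $\operatorname{conv}g(\Gamma)$. Then $(g,\,Mj\mathbf 1_\Gamma+j\mathbf 1_\Sigma)$ is passive on $\partial\Omega$ for all large $M$.*

*Proof.* Set $k=1$ on $\Sigma\times\Sigma$. For $x\in\Sigma$, let $b(x)=j(x)-\int_\Sigma(g(x)-g(y))\,ds(y)$. By the convex hull assumption, the function
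$$\lambda\in\mathbb R^L\longmapsto\int_\Gamma e^{\lambda\cdot(g(x)-g(y))}\,ds(y)-\lambda\cdot b(x)$$
is coercive and has positive definite Hessian. Its minimizer $\lambda(x)$ is therefore smooth in $x$. Define
$$k(x,y)=k(y,x)=e^{\lambda(x)\cdot(g(x)-g(y))},\qquad x\in\Sigma,\ y\in\Gamma.$$
The equation for the minimizer says that $\mathcal L_kg=j$ on $\Sigma$.

For the moment let $k=0$ on $\Gamma\times\Gamma$, and let $b'$ be the restriction of $\mathcal L_kg$ to $\Gamma$. The pair $(g,\mathcal L_kg)$ is balanced on $\partial\Omega$ and on $\Sigma$, so $(g,b')$ is balanced on $\Gamma$. Let $k_\Gamma>0$ represent $(g,j)$ on $\Gamma$. Redefine $k$ on $\Gamma\times\Gamma$ as $Mk_\Gamma-k[g|_\Gamma,b']$. This is positive for large $M$ and gives $\mathcal L_kg=Mj$ on $\Gamma$. ∎

*Proof of Theorem 2.* By the strong maximum principle and independence, $\operatorname{conv}U^e(X')$ is open for every subdomain $X'\Subset X$, and lies in the interior of $\operatorname{conv}U^e(\partial X')$. By (1) and compactness, we can choose domains
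$$D\Subset D'\Subset X'\Subset X$$
with analytic boundaries, where $D'$ is a slight enlargement of $D$ with connected boundary and $U^i(\overline{D'})\subset\operatorname{conv}U^e(X')$. Then $\Omega=X'\setminus\overline{D'}$ is connected.

The Cauchy data of $(\sigma^e,U^e)$ on $\Gamma=\partial X'$ and of $(\sigma^i,U^i)$ on $\Sigma=\partial D'$ are nowhere flat, by analyticity. The former are passive by Theorem 3, and the latter are balanced.

Using Lemma 4, modify both pairs in thin layers just outside $\Omega$ so that they become admissible on $\partial\Omega$. The new Cauchy data are balanced and arbitrarily close to the old ones, so the hypotheses of Lemma 2 hold. Multiply the exterior conductivity by a large $M$ and apply Proposition 1 in $\Omega$. The three pieces join smoothly. Dividing the conductivity by $M$ proves the theorem with $\kappa=1/M$. ∎

**Remark 1.** If $\sigma^e$ and $\sigma^i$ are only smooth, the Cauchy data are still nowhere flat, by strong unique continuation [13]. Using Lemma 3 in place of Lemma 4, we obtain the same conclusion with a piecewise smooth $\sigma$ of class $C^m$, for any given finite $m$.

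**Corollary 1.** *Let $X\subset\mathbb R^n$, $n\ge3$, be a bounded Lipschitz domain, let $D\ni0$ be as in Theorem 2, and let $m\ge1$. For any finite family of Dirichlet or Neumann conditions there is a conductivity for which every corresponding solution has in $D$ the form*
$$\mathrm{const}+\operatorname{Re}\big[(x_1+ix_2)^{m+1}q(x_1+ix_2)\big],$$
*with $q$ a polynomial. The boundary voltages and currents are the same as for the conductivity $1$.*

*Proof.* Among the harmonic functions with the given data, choose a maximal independent family $U^e$. Apply Theorem 2 with $\sigma^e=\sigma^i=1$ and $U_l^i=U_l^e(0)+\varepsilon\operatorname{Re}(x_1+ix_2)^{m+l}$, for small $\varepsilon>0$. ∎

**Remark 2.** In Corollary 1, all gradients vanish on $D\cap\{x_1=x_2=0\}$, and all $n\times n$ Jacobians vanish throughout $D$. This has two consequences for hybrid imaging.

First, the tensors $\sigma I+\chi\,e_n\otimes e_n$, with $0\le\chi\in C_c^\infty(D)$, all give the same potentials, currents and power densities in the whole of $X$.

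Second, fix $s\in\mathbb N$ and a bump function $\chi\ge0$. The scalar conductivities $\tilde\sigma=\sigma+t^s\chi(x/t)$ stay bounded in $C^s$ as $t\to0$, and the energy estimate gives $\|\tilde u_l-u_l\|_{H^1}\le Ct^{s+m}$. So an estimate $\|\tilde\sigma-\sigma\|_\infty\le C\sum_l\|\tilde u_l-u_l\|_{H^1}^\alpha$ forces $\alpha\le s/(s+m)$, where $m$ is arbitrary.

### 2.3 Arbitrary Families of Boundary Conditions

To treat infinitely many solutions, we prescribe finitely many derivatives of the Poisson kernel.

**Theorem 4.** *Let $X\subset\mathbb R^n$, $n\ge3$, be a bounded smooth domain and $x_0\in X$. Let $\mu_1,\dots,\mu_L\in C^\infty(\partial X)$ have zero mean, and assume that no nontrivial linear combination of them is flat at any point. Let $p_1,\dots,p_L$ be linearly independent real harmonic polynomials with $p_l(0)=0$. Then there are $\kappa>0$ and a conductivity $\sigma$, constant near $x_0$, such that*
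$$p_l(\partial)u_g^\sigma(x_0)=\kappa\int_{\partial X}\mu_l\,g\,ds\qquad\text{for all }g\in H^{1/2}(\partial X),\ l=1,\dots,L.$$

*Proof.* Let $B\Subset X$ be a ball centred at $x_0$, and let $\Omega=X\setminus\overline B$ and $\Gamma=\partial B$. Let $\Psi_l$ solve
$$\Delta\Psi_l=p_l(-\partial)\delta_{x_0}\ \text{ in }B,\qquad\partial_r\Psi_l+\Psi_l=0\ \text{ on }\Gamma,$$
where $\partial_r$ is the radial derivative. Each $\Psi_l$ is a combination of derivatives of the fundamental solution plus a harmonic polynomial, so it is harmonic in $\mathbb R^n\setminus\{x_0\}$. Since $p_l(0)=0$, its total flux vanishes, and hence $\int_\Gamma\Psi_l=0$.

The trace of $\Psi$ on $\Gamma$ is independent. Indeed, if $c\cdot\Psi$ is constant on $\Gamma$, then its Cauchy data vanish there. Green's formula against the harmonic function $p(x-x_0)$, with $p=\sum c_lp_l$, gives $p(\partial)p(0)=0$. So $p=0$ and $c=0$.

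Consequently $0$ lies in the interior of $\operatorname{conv}\Psi(\Gamma)$. With the outer normal of $\Omega$, the Cauchy data of $\Psi$ on $\Gamma$ are $(\Psi,\Psi)$. They are passive, with constant kernel $1/|\Gamma|$, and nowhere flat by analyticity.

By Lemma 4, modify $(1,\Psi)$ in a thin layer inside $B$ so that it becomes admissible on $\Gamma$, keeping passivity and the convex hull condition. On $\partial X$ the pair $(0,\mu)$ is balanced and nowhere flat, and Lemma 3 gives an admissible pair with these data.

Now multiply the conductivity in $B$ by a large $M$, and apply Lemma 2 and Proposition 1. We obtain a conductivity $\sigma$ on $\overline X$, equal to $M$ near $x_0$, and functions $W_l$ with
$$\nabla\cdot\sigma\nabla W_l=M\,p_l(-\partial)\delta_{x_0}\ \text{ in }X,\qquad W_l=0,\quad\sigma\partial_\nu W_l=\mu_l\ \text{ on }\partial X.$$
Green's formula gives the result with $\kappa=1/M$. ∎

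*Proof of Theorem 1.* Let $L=\min\{d(G),n\}$. If $L\ge1$, take a basis $\mu_1,\dots,\mu_L$ of a space $\mathcal W$ as in the definition of $d(G)$, and apply Theorem 4 with $p_l(x)=x_l$. Then $\partial_lu_g^\sigma(x_0)=0$ for all $l\le L$ and $g\in G$. Hence $\min_\sigma r\le n-L$, which is also trivially true when $L=0$.

For the opposite inequality, fix any $\sigma$. For $e\in\mathbb R^n$, let $W_e$ be the derivative of the Dirichlet Green function with respect to its pole at $x_0$, in the direction $e$. Then
$$e\cdot\nabla u_g^\sigma(x_0)=\int_{\partial X}\mu_e\,g\,ds,\qquad\mu_e=-\sigma\partial_\nu W_e\in C^\infty(\partial X).$$
Suppose that $\mu_e$ is flat at a boundary point. By the equation, $W_e$ is flat there too. Its odd reflection in boundary normal coordinates solves an elliptic equation with Lipschitz coefficients. Strong unique continuation [13] gives $W_e=0$ in $X\setminus\{x_0\}$. Since $W_e$ is unbounded near $x_0$ when $e\ne0$, we conclude that $e=0$.

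Now let $e$ range over the vectors orthogonal to all $\nabla u_g^\sigma(x_0)$, $g\in G$. The functions $\mu_e$ form a space as in the definition of $d(G)$, of dimension $n-r(G,\sigma,x_0)$. Hence $r(G,\sigma,x_0)\ge n-d(G)$. ∎

**Remark 3.** To see that $d(G)=\infty$ for finite $G$, use finite sums of Laplace–Beltrami eigenfunctions on a component of $\partial X$. A nonzero sum is not flat at any point, because a polynomial in the Laplacian isolates one eigenfunction. Orthogonality to $G$ and to the constants imposes only finitely many conditions. Choose $L$ linearly independent such sums on each component and piece them together; $L$ is arbitrary.

## 3. The Cauchy Problem with a Free Conductivity

We keep the notation $\Sigma$, $\rho$, $C_\ell$ of Section 2. We first choose the conductivity so that the formal solution is nondegenerate, and then correct flat errors.

### 3.1 Admissible Pairs

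Given smooth Cauchy data and a smooth conductivity, the equation determines all derivatives of a solution along $\Sigma$. By Borel's lemma there is a smooth $U$ with these derivatives, and then $\nabla\cdot\sigma\nabla U$ is flat on $\Sigma$. We call $U$ a *formal solution*.

**Lemma 3.** *Let $(g,j)$ be nowhere flat on $\Sigma$, let $\sigma>0$ be smooth near $\Sigma$, and let $b\ge2$ be an integer. There is a real polynomial $q$ such that the formal solution with data $(g,j)$ for the conductivity $\sigma\exp(\rho^bq)$ is nondegenerate on $\Sigma$.*

*Proof.* Denote this formal solution by $U_q$. Let $\mathcal M$ be the compact manifold of triples $z=(x,\xi,c)$, where $x\in\Sigma$, $\xi\in T_x\Sigma$ and $c\in\mathbb C^L$, with $|\xi|=|c|=1$. Set
$$\beta_m(z,q)=\nabla^m(c\cdot U_q)(x)[\zeta,\dots,\zeta],\qquad\zeta=\nabla\rho(x)+i\xi.$$
These functions are smooth in $z$ and in the coefficients of $q$. We need a $q$ for which the $\beta_m$, $m\ge1$, have no common zero in $\mathcal M$.

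*Step 1: Reduction to a rank statement.* Suppose that, for each $z$, the differential of $q\mapsto(\beta_m(z,q))_{m\ge1}$ at $q=0$ has infinite real rank. Then near each $(z,0)$, some $\dim\mathcal M+1$ of the functions $\operatorname{Re}\beta_m$, $\operatorname{Im}\beta_m$ have independent differentials on a finite-dimensional space $\mathcal P$ of polynomials. By compactness, one space $\mathcal P$ and finitely many such neighbourhoods suffice.

For small $q$, the common zeros therefore lie in finitely many submanifolds of $\mathcal M\times\mathcal P$ of dimension $\dim\mathcal P-1$. Their projections to $\mathcal P$ have measure zero, so almost every small $q$ works.

*Step 2: The first variation.* Fix $z$, and choose coordinates with $x=0$ and $\nabla\rho(0)=e_n$. The Taylor series of $w=c\cdot(U_0-U_0(0))$ is nonzero, since the data are nowhere flat. Its lowest part $w_d$ is a homogeneous harmonic polynomial of some degree $d\ge1$.

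The variation $\dot w$ in the direction $q$ is divisible by $\rho^2$ and satisfies, as a formal series,
$$\sigma^{-1}\nabla\cdot\sigma\nabla\dot w=-\nabla(\rho^bq)\cdot\nabla w.$$
Let $s=x_n^bq$ be homogeneous of degree $m$. No nonzero harmonic polynomial is divisible by $x_n^2$. Hence $\dot w$ has no terms of degree less than $m+d$, and its part of degree $m+d$ is the unique polynomial $v$ divisible by $x_n^2$ with
$$\Delta v=-\nabla w_d\cdot\nabla s.\tag{5}$$
Thus $\dot\beta_i=0$ for $i<m+d$, and $\dot\beta_{m+d}=(m+d)!\,v(\zeta)$. The rank is infinite if $v(\zeta)\ne0$ can be achieved for arbitrarily large $m$.

*Step 3: Explicit solutions of (5).* Define
$$R_i=(-2)^{i-1}\sum_{a_1,\dots,a_i}(\partial_{a_1}\cdots\partial_{a_i}w_d)\,\partial_{a_1}\cdots\partial_{a_i},\qquad Q=\sum_{i=1}^dR_i\Delta^{d-i}.$$
Since $w_d$ is harmonic of degree $d$, we have $R_i\Delta-\Delta R_i=R_{i+1}$ and $R_{d+1}=0$. Therefore $\Delta Q=R_1\Delta^d$. If $\psi$ is a monomial divisible by $x_n^N$, with $N\ge b+2d$, then $s=\Delta^d\psi$ is divisible by $x_n^b$, and the solution of (5) is $v=-Q\psi$.

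The functional $\psi\mapsto Q\psi(\zeta)$ depends on a finite jet of $\psi$ at $\zeta$. It is nonzero, because its part of order $d$ is $(-2)^{d-1}d!\,w_d(\partial)$. Since $\zeta_n=1$, complex polynomials divisible by $x_n^N$ have arbitrary jets at $\zeta$. So $Q\psi(\zeta)\ne0$ for some monomial divisible by $x_n^N$. The corresponding degree satisfies $m\ge N-2d$, and $N$ is arbitrary. ∎

For analytic data, the change of conductivity can be switched on smoothly.

**Lemma 4.** *Let $\Sigma$ and $\sigma$ be real-analytic, and let $U$ be a solution near $\Sigma$ with nowhere flat Cauchy data. For small $\tau>0$ there is a smooth pair $(\sigma_\tau,U_\tau)$ that equals $(\sigma,U)$ for $\rho\le-\tau$, solves the equation up to $\rho=\tau$, and is admissible on $\Sigma$. Its Cauchy data on $\Sigma$ converge in $C^\infty$ to those of $(\sigma,U)$ as $\tau\to0$.*

*Proof.* Take $q$ from Lemma 3 with $b=2$. Let $\theta$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[-1/2,\infty)$. Put
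$$\sigma_\tau=\sigma\exp\big(\theta(\rho/\tau)\rho^2q\big).$$
In normal coordinates $(y,\rho)$, the equation for $V=U_\tau-U$ is a linear first order system in $\rho$ for $(V,\nabla V)$, with zero data at $\rho=-\tau$. For $|\rho|\le\tau$, its coefficients are smooth in $\rho$, holomorphic in $y$ in a fixed complex neighbourhood, and bounded there uniformly in $\tau$. Its source term is $O(\tau)$ in the same sense.

The Cauchy–Kovalevskaya theorem needs only continuity in the evolution variable, and its interval of existence depends only on these bounds [16]. So for small $\tau$ the solution exists on $[-\tau,\tau]$, and $(V,\nabla V)=O(\tau)$ in a fixed smaller complex neighbourhood. Its extension by zero to $\rho<-\tau$ is smooth, by elliptic regularity.

The Cauchy data on $\Sigma$ thus converge in $C^\infty$. Since $\sigma_\tau=\sigma e^{\rho^2q}$ near $\Sigma$, each finite jet of $U_\tau$ along $\Sigma$ converges to that of $U_q$. Nondegeneracy is an open condition, so it holds for small $\tau$. ∎

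### 3.2 Correction of Flat Errors

**Proposition 2.** *Let $\sigma$ be a conductivity on $\overline{C_{2\ell}}$, let $P=\sigma^{-1}\nabla\cdot\sigma\nabla$, and let $U\in C^\infty(\overline{C_{2\ell}};\mathbb R^L)$ be nondegenerate on $\Sigma$. There are $m_0$ and $\varepsilon>0$ with the following property. If $E\in C^\infty(\overline{C_{2\ell}};\mathbb R^L)$ is flat on $\Sigma$ and $\|E\|_{C^{m_0}}\le\varepsilon$, there exist a scalar $h$ and an $\mathbb R^L$-valued $V$, both smooth on $\overline{C_{2\ell}}$ and flat on $\Sigma$, such that $h=0$ for $\rho\ge\ell/2$ and*
$$(P+\nabla h\cdot\nabla)(U+V)=PU+E\quad\text{in }C_\ell.\tag{6}$$
*The map $E\mapsto(h,V)$ is Lipschitz from $C^{m_0}$ to $C^2$ and vanishes at $E=0$.*

Note that $P+\nabla h\cdot\nabla$ is the operator associated with the conductivity $\sigma e^h$.

*Proof.* Let $\mathcal GF$ be the solution of $Pw=F$ in $C_{2\ell}$ with zero Dirichlet data, and set $TF=\partial_\rho\mathcal GF|_\Sigma$. For non-integer $t>0$, let $C_0^t$ consist of the functions in the Hölder space $C^t(\overline{C_{2\ell}})$ whose derivatives of order less than $t$ vanish on $\Sigma$. Such functions are $O(\rho^t)$.

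*Step 1: Commutators.* Define operators from scalar to $\mathbb R^L$-valued functions by
$$R_1\psi=\nabla U\cdot\nabla\psi,\qquad R_{m+1}=R_mP-PR_m.$$
By induction, $R_m$ has order $m$ and principal part $(-2)^{m-1}\nabla^mU[\nabla,\dots,\nabla]$. If $w$ is flat on $\Sigma$ and vanishes near $\Sigma_{2\ell}$, then $\mathcal GPw=w$, so $TPw=0$. For $\psi$ with these two properties it follows that
$$TR_1P^{m-1}\psi=TR_m\psi.\tag{7}$$

*Step 2: An elliptic operator on $\Sigma$.* Fix $\chi\in C_c^\infty((1,2))$ with $\int e^{-t}\chi(t)\,dt=1$. For a function $a$ supported in a chart of $\Sigma$, set
$$\mathcal Ea(y,\rho)=(2\pi)^{1-n}\theta(y,\rho)\int e^{iy\cdot\xi}\,|\xi|_y\,\chi(\rho|\xi|_y)\,\hat a(\xi)\,d\xi.$$
Here $|\xi|_y$ is the norm induced by the metric of $\Sigma$, and $\theta$ is a cutoff in the chart that vanishes for $\rho\ge\ell/2$. We define $\mathcal E$ globally by a partition of unity, taking each $\theta$ equal to $1$ near the support of the corresponding partition function in $\Sigma$. The integrand is supported in $1\le\rho|\xi|_y\le2$. Differentiation under the integral therefore shows that $\mathcal E:C^{t+n+3}(\Sigma)\to C_0^t$ is bounded for every $t$.

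We use the following facts from the calculus of boundary problems [8]. The operator $T$ is a trace operator and $R_m\mathcal E$ is a Poisson operator. Their composition is a classical pseudodifferential operator on $\Sigma$, whose principal symbol is computed from the half-line problem with frozen coefficients.

On the half-line, $T$ is the map $F\mapsto-\int_0^\infty e^{-\rho|\xi|}F\,d\rho$, and integration by parts replaces $\partial_\rho$ by $|\xi|$. So $A_m=TR_m\mathcal E$ has order $m$ and principal symbol
$$-(-2)^{m-1}\nabla^mU(y)[\zeta,\dots,\zeta],\qquad\zeta=|\xi|\nabla\rho+i\xi.$$
By nondegeneracy, these vectors span $\mathbb C^L$ for $m\le K$ and every $\xi\ne0$. Hence
$$A=\sum_{m=1}^KA_m(1-\Delta_\Sigma)^{-m}A_m^*$$
is a self-adjoint elliptic operator of order zero. Put
$$S_0=\sum_{m=1}^KP^{m-1}\mathcal E(1-\Delta_\Sigma)^{-m}A_m^*.$$
By (7), $TR_1S_0=A$. With $\lambda=2K+n+3$, the operator $S_0:C^{t+\lambda}(\Sigma)\to C_0^t$ is bounded for every $t$.

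*Step 3: A right inverse.* The kernel $\mathcal N$ of $A$ is finite-dimensional and consists of smooth functions. On $\mathcal N^\perp$, $A$ is inverted by a pseudodifferential operator $A^{-1}$ of order zero.

Let $\mathcal Z=C_c^\infty(\{\ell<\rho<2\ell\};\mathbb R^L)$, and suppose that $b\in\mathcal N$ is orthogonal to $T\mathcal Z$. Let $\Phi$ solve $P\Phi=0$ in $C_{2\ell}$, with $\sigma\Phi=b$ on $\Sigma$ and $\Phi=0$ on $\Sigma_{2\ell}$. Green's formula gives
$$\int_{C_{2\ell}}\sigma\,\Phi\cdot z=-\int_\Sigma b\cdot Tz=0\qquad\text{for all }z\in\mathcal Z.$$
So $\Phi=0$ for $\rho>\ell$, and $b=0$ by unique continuation.

Thus $T\mathcal Z$ projects onto $\mathcal N$. There is then a finite rank operator $Z:L^2(\Sigma)\to\mathcal Z$ with $a+TZa\in\mathcal N^\perp$ for every $a$. The operator $S=S_0A^{-1}(I+TZ)$ has the same mapping properties as $S_0$, and
$$T(R_1Sa-Za)=a.\tag{8}$$

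*Step 4: The nonlinear equation.* Let $s\in\mathbb N+\frac14$ with $s\ge\lambda+2$. Let $\mathcal F^s$ be the Banach space of $\mathbb R^L$-valued $F\in C_0^s$ with finite norm
$$\|F\|_{C^s}+\sup\rho^{-2s}|F|.$$
The standard estimates for the Green function bound the derivatives of order $m$ in $y\in\Sigma$ of the kernel of $T$ by $C_m|x-y|^{1-n-m}$. For $F\in\mathcal F^s$ we have $|F(x)|\le C|x-y|^{2s}$, so we may differentiate $TF$ under the integral as long as $m<2s+1$. Hence
$$T:\mathcal F^s\to C^{2s}(\Sigma)\subset C^{s+2+\lambda}(\Sigma)$$
is bounded. This gain compensates for the loss of $\lambda$ derivatives in $S$.

For $F\in\mathcal F^s$, define
$$h_F=STF\in C_0^{s+2},\qquad V_F=\mathcal G(F-R_1h_F+ZTF).$$
The argument of $\mathcal G$ belongs to $C_0^s$, so $V_F\in C^{s+2}$ by the Schauder estimates. By (8), both $V_F$ and $\partial_\rho V_F$ vanish on $\Sigma$. The equation then shows successively that the higher normal derivatives vanish, so $V_F\in C_0^{s+2}$.

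Both $\nabla h_F$ and $\nabla V_F$ are thus of class $C^{s+1}$ and of size $O(\rho^{s+1})$. Consequently
$$B(F,F')=\nabla h_F\cdot\nabla V_{F'}$$
is a bounded bilinear map $\mathcal F^s\times\mathcal F^s\to\mathcal F^{s+1}\subset\mathcal F^s$.

Since $ZTF=0$ in $C_\ell$, the pair $(h_F,V_F)$ solves (6) whenever
$$F=E-B(F,F).\tag{9}$$
Fix $s$ and let $m_0=\lceil2s\rceil$. For flat $E$ we have $\|E\|_{\mathcal F^s}\le C\|E\|_{C^{m_0}}$. For small $E$, the contraction principle gives a small solution $F\in\mathcal F^s$ of (9), depending on $E$ in a Lipschitz way.

Finally, $E$ belongs to all the spaces $\mathcal F^{s+i}$, $i\in\mathbb N$, and the operators above do not depend on $s$. By (9) and induction, $F$ belongs to all these spaces. So $h_F$ and $V_F$ are smooth and flat on $\Sigma$. ∎

## 4. The Conductivity Equation and Resistor Networks

We now approximate $\mathcal L_k$ by Dirichlet-to-Neumann maps. This is a variant of the result of [10]. We give a direct proof, since we need smooth conductivities that depend continuously on $k$ and have prescribed derivatives at the boundary.

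**Proposition 3.** *Let $Y\subset\mathbb R^n$, $n\ge3$, be a bounded smooth domain and $\gamma_0$ a conductivity on $\overline Y$. Let $\Lambda_0:H^{1/2}(\partial Y)\to H^{-1/2}(\partial Y)$ be bounded, symmetric and coercive. Fix $R,\delta>0$, and let $\mathcal K$ be the set of symmetric kernels on $\partial Y$ with $k\ge1/R$ and $\|k\|_{C^1}\le R$.*

*There are conductivities $\gamma_k$, $k\in\mathcal K$, depending continuously on $k$ in the uniform norms, such that $\gamma_k-\gamma_0$ is flat on $\partial Y$ and the following holds. If $\|F\|_{C^1(\partial Y)}\le R$, the solution $f$ of*
$$\Lambda_0f+\Lambda_{\gamma_k}(F+f)=\mathcal L_kF\tag{10}$$
*satisfies $\|f\|_{L^2}\le\delta$ and $\|f\|_{H^{1/2}}\le C$, where $C$ depends only on $Y$, $\Lambda_0$ and $R$.*

*Proof.* Constants $C$ below have the stated dependence. For any conductivity $\gamma$ in place of $\gamma_k$, testing (10) with $F+f$ gives
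$$\|f\|_{H^{1/2}}^2+\langle\Lambda_\gamma(F+f),F+f\rangle\le C.\tag{11}$$
Moreover, $f$ minimizes
$$\mathcal J(f)=\langle\Lambda_0f,f\rangle+\langle\Lambda_\gamma(F+f),F+f\rangle-2\langle\mathcal L_kF,f\rangle.$$

*Step 1: Discretization.* Fix a small $\eta>0$ and a maximal $\eta$-separated set $\{y_a\}$ in $\partial Y$. Let $Q_a$ be its Voronoi cells and $A_a\subset Q_a$ the geodesic balls with centres $y_a$ and radius $\eta/5$. Put $c_{ab}(k)=\iint_{Q_a\times Q_b}k$.

Suppose that $\varphi\in H^{1/2}(\partial Y)$ equals a constant $\varphi_a$ on each $A_a$. Then
$$\sum_a\int_{Q_a}|\varphi-\varphi_a|^2=\sum_a\frac1{|A_a|}\int_{Q_a}\int_{A_a}|\varphi(x)-\varphi(y)|^2\le C\eta\|\varphi\|_{H^{1/2}}^2.$$
Since $\mathcal L_k$ is bounded on $L^2$, it follows that
$$\Big|\langle\mathcal L_k\varphi,\varphi\rangle-\sum_{a<b}c_{ab}(k)|\varphi_a-\varphi_b|^2\Big|\le C\sqrt\eta\,\|\varphi\|_{H^{1/2}}^2.\tag{12}$$

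*Step 2: Construction of the network.* For each pair $a<b$, choose a cylinder $W_{ab}\Subset Y$ congruent to $\{|x'|<r,\ -r<x_n<2r\}$, with $r$ small and with pairwise disjoint closures. Call the parts $\{x_n<0\}$ and $\{x_n>r\}$ its $a$-end and its $b$-end.

Join the centre of the outer face of every $a$-end to a point of $A_a$ by an arc that otherwise lies in $Y$ and avoids the closed cylinders. Since $n\ge3$, these arcs can be taken pairwise disjoint. Let $Z_a$ be the union of all the $a$-ends, thin neighbourhoods in $Y$ of their arcs, and a thin one-sided collar over $A_a$.

The sets $Z_a\subset Y$ are open and connected, and their closures are disjoint. Each $\overline{Z_a}$ meets $\partial Y$ in $\overline{A_a}$, and meets the closed cylinders only in their closed $a$-ends. Put $Z=\bigcup_aZ_a$.

Choose smooth nonnegative functions $\beta$, $\beta'$, $\beta_{ab}$ on $\mathbb R^n$ that are positive exactly on $Z$, $Y\setminus\overline Z$ and $W_{ab}$ respectively. On the middle part $0\le x_n\le r$ of $W_{ab}$, we take $\beta_{ab}$ independent of $x_n$, with $\int\beta_{ab}\,dx'=r$. If $u$ equals constants $u_a$ and $u_b$ on the two ends, then
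$$\int\beta_{ab}|\nabla u|^2\ge|u_a-u_b|^2,\tag{13}$$
with equality when $u$ is an affine function of $x_n$ in the middle part. For $M>0$, define
$$\gamma_{k,M}=\gamma_0\big(M\beta+e^{-M\beta'}\big)+\sum_{a<b}c_{ab}(k)\beta_{ab}.$$
This function is smooth and positive, depends continuously on $k$, and differs from $\gamma_0$ by a function flat on $\partial Y$.

Consider any sequence $M\to\infty$, with kernels $k_M\in\mathcal K$, functions $F_M$ with $\|F_M\|_{C^1}\le R$, and the corresponding functionals $\mathcal J_M$ and minimizers $f_M$. Along a subsequence, $k_M\to k$ uniformly, $F_M\to F$ in $H^{1/2}$, and $f_M\to f$ weakly in $H^{1/2}$ and strongly in $L^2$. It suffices to prove that
$$\|f\|_{L^2}^2\le C\sqrt\eta.\tag{14}$$
Indeed, we may then fix $\eta$ small, and $\gamma_k=\gamma_{k,M}$ has the required property for large $M$.

*Step 3: The upper bound.* Using cutoffs at scale $\eta$, modify $F_M$ into a function $\tilde F_M$ that equals $F_M(y_a)$ on the ball of radius $\eta/4$ about $y_a$ and satisfies
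$$\|\tilde F_M-F_M\|_\infty\le C\eta,\qquad\|\tilde F_M\|_{C^1}\le C.$$
By interpolation, $\|\tilde F_M-F_M\|_{H^{1/2}}^2\le C\eta$.

Extend $\tilde F_M$ to a Lipschitz function on $\overline Y$ that is constant on each $Z_a$ and affine in the middle part of each cylinder. Its Lipschitz constant can be bounded independently of $M$. Its gradient vanishes almost everywhere on $\overline Z$, while $e^{-M\beta'}\to0$ boundedly on $Y\setminus\overline Z$. Its energy is therefore
$$\sum_{a<b}c_{ab}(k_M)|F_M(y_a)-F_M(y_b)|^2+o(1).$$
Using $\tilde F_M-F_M$ as a competitor and applying (12), we obtain
$$\limsup\mathcal J_M(f_M)\le\langle\mathcal L_kF,F\rangle+C\sqrt\eta.\tag{15}$$

*Step 4: The lower bound.* Let $u_M$ be the solution in $Y$ for the conductivity $\gamma_{k_M,M}$ with boundary value $F_M+f_M$. By (11), the integrals
$$\int_{Z_a}(1+M\beta)|\nabla u_M|^2,\qquad\int\beta_{ab}|\nabla u_M|^2$$
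are bounded as $M\to\infty$, and so are the traces of $u_M$ in $H^{1/2}$. Hence a subsequence converges weakly in $H^1$ on the collars over the $A_a$, and weakly in $H^1_{\rm loc}$ on each $Z_a$ and each $W_{ab}$.

The limit has zero gradient on the connected set $Z_a$, so it equals a constant $\varphi_a$ there. Taking traces gives $F+f=\varphi_a$ on $A_a$. Lower semicontinuity, (13) and (12) now yield
$$\begin{aligned}\liminf\mathcal J_M(f_M)&\ge\langle\Lambda_0f,f\rangle+\langle\mathcal L_k(F+f),F+f\rangle-2\langle\mathcal L_kF,f\rangle-C\sqrt\eta\\&\ge\langle\Lambda_0f,f\rangle+\langle\mathcal L_kF,F\rangle-C\sqrt\eta,\end{aligned}$$
where we used $\langle\mathcal L_kf,f\rangle\ge0$. Together with (15) and the coercivity of $\Lambda_0$, this proves (14). ∎
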